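# Learning Multinomial Logits Optimally, With or Without Adaptivity

Claude

*Autonomous unpublished manuscript*

## Abstract

A multinomial logit (MNL) gives each of $n$ items a positive weight. When shown a subset, called a slate, it picks one of its items with probability proportional to weight. Chierichetti et al. (ICALP 2026) studied how many such queries are needed to learn the choice distribution of every slate. They left open the non-adaptive complexity, and asked for an $O(n\log n)$-query algorithm that queries each pair only polylogarithmically often.

We settle both questions. With probability $1-\delta$, our algorithm learns every slate to $\chi^2$-divergence $\varepsilon^2$. It makes $O(n\log(n/\delta)/\varepsilon^2)$ pairwise queries, of which $O(\log(n/\delta)/\varepsilon^2)$ go to any one pair. Both bounds are optimal in $n$, $\varepsilon$ and $\delta$, and the $\chi^2$ guarantee implies both earlier adaptive theorems.

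We show that the non-adaptive complexity is $\Theta(n^2\log(n/\delta)/\varepsilon^2)$ for total variation and $\Theta(n^2\log(n/\delta)/\varepsilon^3)$ for multiplicative error. With $r$ rounds of queries, the complexity for total variation is $n/\varepsilon^2+n(n/\varepsilon^2)^{1/r}$ up to logarithmic factors.

## 1 Introduction

A fitted choice model is often used on sets of alternatives that were never shown during training. This motivates asking for accuracy on all slates at once, with no bound on the ratios between weights. Chierichetti, Giacchini, Kumar, Lattanzi, Panconesi, Tani and Tomkins [CGK+26] showed that $O(n\log n)$ adaptive queries achieve this for MNLs. We strengthen their guarantee and determine what it costs to limit adaptivity.

**MNL and MNL Learning.** An MNL $M$ on $[n]$ has weights $w_1,\dots,w_n>0$. Write $w(S)=\sum_{s\in S}w_s$. A query names a non-empty slate $S$ and receives an independent sample from the distribution $M_S(s)=w_s/w(S)$ on $S$.

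Three error measures appear in [CGK+26]. The distances $d_1(M,\hat M)$ and $d_\infty(M,\hat M)$ are the maxima over $S$ of $\|M_S-\hat M_S\|_1$ and $\|M_S-\hat M_S\|_\infty$. The condition $d_{\rm mul}(M,\hat M)\le\varepsilon$ says that in every slate $\hat M_S(s)\in(1\pm\varepsilon)M_S(s)$, except on a subset of mass at most $\varepsilon$ under both distributions. We use a fourth measure,
$$d_\chi(M,\hat M)=\max_S\sqrt{\chi^2(M_S\|\hat M_S)},\qquad \chi^2(P\|Q)=\sum_s\frac{(P(s)-Q(s))^2}{Q(s)}.$$
It controls the other three. It also controls the excess log-loss $\mathrm{KL}(M_S\|\hat M_S)$, which they do not.

**Definition 1.1.** An algorithm *$(\varepsilon,\delta)$-learns in $d$* if, for every MNL $M$, it outputs the log-weights of an MNL $\hat M$ with $d(M,\hat M)\le\varepsilon$ with probability at least $1-\delta$. If it queries only pairs, its *load* is the largest number of queries it makes to one pair. It uses *$r$ rounds* if it submits its queries in $r$ batches, and is *non-adaptive* if $r=1$.

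**Main Results.** In the table, $\ell=\Theta(\log(n/\delta))$. The two adaptive lower bounds are from [CGK+26].

| | [CGK+26] | This paper |
|---|---|---|
| Adaptive, $d_1$ | $O(n\ell(\varepsilon^{-2}+\log_n\frac1\delta))$ | $\Theta(n\ell/\varepsilon^2)$, also for $d_\chi$ |
| Adaptive, $d_{\rm mul}$ | $O(n\ell(\varepsilon^{-3}+\log_n\frac1\delta))$ | $\Theta(n\ell/\varepsilon^3)$ |
| Load of these algorithms | can be $\Omega(n)$ | $\Theta(\ell/\varepsilon^2)$ and $\Theta(\ell/\varepsilon^3)$ |
| Non-adaptive, $d_1$ | $O(n^2\ell\log(n/\varepsilon)/\varepsilon^3)$, $\Omega(n^2\log n/\varepsilon^2)$ | $\Theta(n^2\ell/\varepsilon^2)$, also for $d_\chi$ |
| Non-adaptive, $d_{\rm mul}$ | the same two bounds | $\Theta(n^2\ell/\varepsilon^3)$ |

For $\delta=1/\mathrm{poly}(n)$, the adaptive query counts of [CGK+26] were already optimal. In that regime our adaptive improvements are the error measure and the load.

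**Theorem 1.2 (Informal).** *One algorithm attains the optimal number of queries and the optimal load simultaneously, for all $n,\varepsilon,\delta$ and in each of $d_\infty$, $d_1$, $d_\chi$, $d_{\rm mul}$. It also yields optimal non-adaptive algorithms.*

**Theorem 1.3 (Informal).** *Learning in $d_1$ or $d_\chi$ with $r$ rounds takes $\tilde\Theta(n/\varepsilon^2+n(n/\varepsilon^2)^{1/r})$ queries.*

**Technical Challenges.** Take $N$ items of weight $1$ and one item $u$ of weight $N$. The light items jointly win half the time, but each rarely beats $u$. A learner using pairs therefore needs about $N/\varepsilon^2$ comparisons involving $u$, and small load requires spreading them over the light items.

If the light mass is divided evenly among $\log N$ weight scales, comparing $u$ with one scale at a time loses a logarithmic factor. Comparing every item with everything lighter avoids this loss but takes quadratically many queries.

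**Overview of Methods.** Like [CGK+26], we first cluster items of similar weight. We then merge consecutive clusters into disjoint *reference sets* whose total weights grow geometrically. Each cluster center is measured against a whole reference set, which spreads the queries. A reference set is retired once a constant multiple of its weight has been placed above it, which keeps the total cost linear. The estimates linking one reference set to the next are biased in favor of the lighter side, which gives the $\chi^2$ bound.

**Organization.** Sections 2 and 3 cover related work and preliminaries. Section 4 states the results, and Section 5 gives the primitives. Sections 6 and 7 contain the algorithms, and Section 8 the lower bounds. Section 9 lists open problems. Two routine proofs are in the appendices.

## 2 Related Work

**MNL Learning.** The closest work is [CGK+26], and we reuse several of its ideas:

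- clustering by weight, and estimating ratios from geometric waiting times;
- spreading comparisons over the members of a cluster;
- linking centers by one-sided estimates whose precision depends on the mass below them;
- turning small load into non-adaptivity;
- hiding coins in a random matching for lower bounds.

The new ingredients are the reference sets, the $\chi^2$ analysis, and the treatment of rounds.

**MNL Fitting.** Guarantees for spectral and likelihood estimators, from [NOS17] to the recent [HLX26], depend on the ratio of the largest weight to the smallest. That ratio is unrestricted here. Overestimating rare outcomes to control $\chi^2$ is familiar from add-one estimation of a single distribution [KOPS15].

**Noisy Sorting and Searching.** [CGK+26] starts from the ranking algorithm of [FJO+18]. We instead use the backtracking search of [FRPU94]. Search in which some comparisons carry no information is studied in [KK07, GP23]. Rechecking frequently visited points appears in [FOPS17].

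**Sorting in Rounds.** For fixed $r$, randomized sorting in $r$ rounds takes $\Theta(n^{1+1/r})$ comparisons [AAV86, AA88]. Noisy versions are studied in [BMP19]. Our $r$-round algorithm uses the random-pivot technique of this literature. Those lower bounds concern pairwise comparisons, whereas ours allow any slate and account for $\varepsilon$.

## 3 Technical Preliminaries

Throughout, $n\ge2$ and $\varepsilon,\delta\in(0,1)$, and
$$\ell=\lceil\ln(100n^2/\delta)\rceil,\qquad \eta=\varepsilon/7200,\qquad m=\lceil 81\ell/\eta^2\rceil .$$
Thus $\eta\le10^{-3}$ and $m=O(\log(n/\delta)/\varepsilon^2)$. Constants are not optimized. Running times charge one unit for a query, a uniform draw, or an arithmetic operation, including square roots and logarithms.

We use three standard inequalities [Tsy09, §2.4]:
$$\mathrm{KL}\le\chi^2,\qquad \mathrm{TV}\le\sqrt{\mathrm{KL}/2},\qquad 1-\mathrm{TV}\ge\tfrac12e^{-\mathrm{KL}}.$$
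The best probability of identifying one of two equally likely distributions from a sample is $(1+\mathrm{TV})/2$.

**Lemma 3.1.** *If $d_\chi(M,\hat M)\le\varepsilon$, then $d_\infty\le d_1\le\varepsilon$, and $\mathrm{KL}(M_S\|\hat M_S)\le\varepsilon^2$ for all $S$. If $d_\chi(M,\hat M)\le\varepsilon^{3/2}/2$, then $d_{\rm mul}(M,\hat M)\le\varepsilon$.*

The proof is in Appendix A.

## 4 Overview of Results and Techniques

### 4.1 Learning MNLs Adaptively

We first build a version of the cluster graph of [CGK+26] without edge labels.

**Definition 4.1.** A *separated clustering* is an ordered partition $C_1,\dots,C_T$ of $[n]$ with centers $c_j\in C_j$, such that $w_s/w_{c_j}\in[1/8,8]$ for $s\in C_j$, and $w_{c_{j+1}}\ge4w_{c_j}$ for $j<T$.

We then compute weights $\hat w$ with the following structure. Write $\nu_s=w_s/\hat w_s$. The estimate is exact precisely when $\nu$ is constant.

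**Definition 4.2.** A *$\gamma$-ladder* for $\hat w$ is an ordered partition $G_1,\dots,G_H$ of $[n]$ with *anchors* $a_k\in G_k$ that satisfies the following, where $G_{\le k}=G_1\cup\dots\cup G_k$.

1. For $s\in G_k$, we have $\nu_s\in(1\pm\gamma)\nu_{a_k}$ and $\hat w_s\ge\hat w_{a_k}/10$.
2. For $k<H$, we have $\hat w_{a_{k+1}}\ge2\hat w_{a_k}$.
3. For $k<H$, we have $0\le1-\nu_{a_k}/\nu_{a_{k+1}}\le\gamma\sqrt{\hat w_{a_{k+1}}/\hat w(G_{\le k})}$.

Property 3 asks for more precision from a link that has more weight below it. We show that a $\gamma$-ladder gives $d_\chi=O(\gamma)$, and obtain our main result.

**Theorem 4.3.** *There is an algorithm that $(\varepsilon,\delta)$-learns in $d_\chi$ and queries only pairs. On every execution it uses $O(n\log(n/\delta)/\varepsilon^2)$ queries and time, and has load $O(\log(n/\delta)/\varepsilon^2)$. The same holds for $d_1$ and $d_\infty$, and for $d_{\rm mul}$ with $\varepsilon^3$ in place of $\varepsilon^2$.*

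### 4.2 Learning MNLs in Few Rounds

As observed in [CGK+26, §4.3], an algorithm of load $L$ can be run on $L$ samples of every pair, all drawn in advance. This gives the following.

**Corollary 4.4.** *Non-adaptively, $O(n^2\log(n/\delta)/\varepsilon^2)$ queries suffice for $d_\chi$, $d_1$ and $d_\infty$, and $O(n^2\log(n/\delta)/\varepsilon^3)$ suffice for $d_{\rm mul}$.*

A few rounds of sorting let us draw far fewer samples in advance.

**Theorem 4.5.** *Let $r\ge1$ and $\beta=(n/\varepsilon^2)^{1/r}$. There is an $r$-round algorithm that $(\varepsilon,\delta)$-learns in $d_\chi$ with $O\big((n/\varepsilon^2+rn\beta)\log^2\frac n{\varepsilon\delta}\big)$ pairwise queries.*

### 4.3 Lower Bounds

All three lower bounds concern the worst-case number of queries of randomized algorithms that may query any slate. They assume $\varepsilon,\delta<1/128$ and that $n$ exceeds an absolute constant.

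**Theorem 4.6 ([CGK+26, §4.4]).** *$(\varepsilon,\delta)$-learning requires $\Omega(n\log(n/\delta)/\varepsilon^2)$ queries in $d_\infty$ and $\Omega(n\log(n/\delta)/\varepsilon^3)$ in $d_{\rm mul}$.*

**Theorem 4.7.** *Non-adaptive $(\varepsilon,\delta)$-learning requires $\Omega(n^2\log(n/\delta)/\varepsilon^2)$ queries in $d_\infty$ and $\Omega(n^2\log(n/\delta)/\varepsilon^3)$ in $d_{\rm mul}$.*

**Theorem 4.8.** *With $r$ rounds, $(\varepsilon,\delta)$-learning in $d_\infty$ requires $\Omega(n/\varepsilon^2+n\beta/r)$ queries, where $\beta=(n/\varepsilon^2)^{1/r}$.*

By the simulation in Section 4.2, Theorem 4.7 shows that the load in Theorem 4.3 is optimal. Theorems 4.5 and 4.8 agree up to logarithmic factors for every $r$, since one may cap $r$ at $\lceil\log_2(n/\varepsilon^2)\rceil$ in the upper bound.

## 5 Algorithmic Primitives

**Comparing two items.** `Compare`$(u,v)$ queries $\{u,v\}$ a total of $5000\ell$ times and computes the smaller empirical winning frequency $f$. It calls the pair *close* if $f\ge0.13$, and *very close* if $f\ge0.18$.

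**Lemma 5.1.** *Let $\rho\ge1$ be the ratio of the larger weight to the smaller. Except with probability $2e^{-\ell}$, the following hold.*

1. *If the pair is close then $\rho\le8$, and otherwise $\rho>6$.*
2. *If the pair is very close then $\rho\le5$. Otherwise $\rho>4$ and the heavier item won more often.*

*Proof.* By Hoeffding's inequality, both frequencies are within $0.01$ of their means, except with probability $2e^{-\ell}$. The smaller mean is $1/(1+\rho)$, and the claims follow. ∎

**Measuring a set against an item.** Let $R$ be a set and $u$ an item with $w_s\le8w_u$ for all $s\in R$. We want to estimate $x=w(R)/w_u$.

A *trial* draws $s\in R$ uniformly and queries $\{s,u\}$ until $u$ wins. Its value is the number of wins of $s$. If $s=u$, the trial makes no query and has value $1$. The mean value of a trial is $x/|R|$.

Consider one sequence of $m|R|$ independent trials. For each power of two $t$ with $1\le t\le|R|$, let $N_t=\lceil m|R|/t\rceil$, and let $X_t$ be the sum of the first $N_t$ values. Put $\zeta_t=\sqrt{|R|X_t/N_t}$.

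- `FullScan`$(R,u)$ runs all the trials and returns $\zeta_1$.
- `QuickScan`$(R,u)$ goes through the values of $t$ in decreasing order, running trials as needed. It returns $\zeta_t$ as soon as $\zeta_t\ge\sqrt t$ or $t=1$.

The second procedure is a stopping rule in the spirit of [DKLR00].

**Lemma 5.2.** *Except with probability $3ne^{-\ell}$, a scan has load at most $36m$, and its output $z$ satisfies the following.*

1. *For `FullScan`, $|z-\sqrt x|\le\eta$, at a cost of $O(m|R|)$ queries and time.*
2. *For `QuickScan`, $|z-\sqrt x|\le\eta\max(1,z)$, at a cost of $O(m|R|/\max(1,x))$.*

We then say that the scan *succeeds*. The proof is in Appendix B.

## 6 The Adaptive Algorithm

### 6.1 Constructing a Separated Clustering

We insert the items one at a time. The first item becomes a center. The centers are kept in weight order in an AVL tree.

The external leaves of the tree are the gaps between consecutive centers, with sentinels at both ends. Each node represents an interval of gaps bounded by two endpoints. Below each external leaf we imagine an infinite chain of nodes representing the same gap.

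**Algorithm 1 (inserting an item $v$).**

1. Walk from the root for $N=50\ell$ steps. In each step, compare $v$ with the endpoints of the current node, and with its key if it has one. Each comparison is the majority of 63 queries; comparisons with sentinels are free and correct. If $v$ appears to lie outside the interval, move to the parent. Otherwise move to the indicated child.
2. The *candidates* are the centers used in at least $N/10$ steps, together with the non-sentinel endpoints of the last node. Run `Compare` between $v$ and each candidate.
3. If some candidate is close to $v$, add $v$ to its cluster. Otherwise make $v$ a new center in the gap represented by the last node, aborting if that node is internal.

**Lemma 6.1.** *This procedure uses $O(n\ell)$ queries and time, and has load $O(\ell)$. With probability at least $1-\delta/3$ it produces a separated clustering.*

*Proof.* A step uses at most three centers, so there are at most 32 candidates. An insertion therefore costs $O(\ell)$. A pair is queried only while its later item is being inserted, which bounds the load.

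Suppose the clustering is separated before $v$ arrives. Call a center $c$ *ambiguous* if $w_c/w_v\in(1/2,2)$. There is at most one such center. A comparison with any other center errs with probability at most $e^{-63/18}<1/30$.

Given the past, a step that avoids the ambiguous center thus contains an error with probability at most $1/10$. By the Azuma–Hoeffding inequality, at most $N/5$ such steps contain errors, except with probability $e^{-N/50}=e^{-\ell}$. Assume this, and assume that Lemma 5.1 holds for all candidates.

If some candidate is close, its weight is within a factor 8 of $w_v$, as required.

Otherwise the ambiguous center, if there is one, is not a candidate. It was used in fewer than $N/10$ steps, so at least $0.7N$ steps were free of errors. Fix a node at depth greater than $N$ on the chain below the true gap of $v$, breaking weight ties arbitrarily. An error-free step moves one edge toward this node, and any other step moves at most one edge away. The net progress is at least $0.4N=20\ell$, which exceeds the height of the AVL tree.

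The walk therefore ends on the chain of the true gap. The endpoints of that gap are not close to $v$, so their weights differ from $w_v$ by factors above 6. The clustering stays separated.

The total failure probability is at most $65ne^{-\ell}\le\delta/3$. ∎

### 6.2 Constructing a Ladder

The next algorithm works in phases. Phase $k$ has an anchor $a_k$ and a reference set $R_k$, which is a run of consecutive clusters ending with the cluster of $a_k$. The counter $\Sigma$ approximates the weight processed during the phase, in units of $w(R_k)$.

**Algorithm 2 (`BuildLadder`).**

1. Set $k=1$, $a_1=c_1$, $R_1=C_1$, $\hat w_{c_1}=1$ and $\Sigma=0$. Set $p_1=$ `FullScan`$(R_1,a_1)-\eta$.
2. For $j=2,\dots,T$:
   - Set $z_j=$ `QuickScan`$(R_k,c_j)$. Add $|C_j|/z_j^2$ to $\Sigma$, where $1/0=\infty$.
   - If $\Sigma<64$, call $j$ *minor* and set $\hat w_{c_j}=\hat w_{a_k}p_k^2/z_j^2$.
   - Otherwise end the phase:
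     - Set $q_k=$ `FullScan`$(R_k,c_j)+\eta$ and $\hat w_{c_j}=\hat w_{a_k}p_k^2/q_k^2$.
     - Set $a_{k+1}=c_j$. Let $R_{k+1}$ be the union of $C_j$ and the minor clusters of this phase.
     - Set $p_{k+1}=$ `FullScan`$(R_{k+1},a_{k+1})-\eta$. Reset $\Sigma$ to $0$ and increase $k$.
3. For each $j$ and each $s\in C_j\setminus\{c_j\}$, set $\hat w_s=\hat w_{c_j}z^2$, where $z=$ `FullScan`$(\{s\},c_j)$.

Let $H$ be the number of phases. Let $G_k$ consist of the cluster of $a_k$ and the minor clusters of phase $k$. The sets $G_k$ partition $[n]$, and the sets $R_k$ are pairwise disjoint.

Assume the input clustering is separated. In every scan, the set then lies in clusters no later than that of the center it is measured against, so the condition of Section 5 holds. There are at most $3n$ scans. They all succeed except with probability $9n^2e^{-\ell}\le\delta/10$, and we assume so in this subsection.

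Put $y_k=w(R_k)/w_{a_k}\ge1$. For an index $j$ processed in phase $k$, put $x_j=w(R_k)/w_{c_j}$. Lemma 5.2 gives
$$(1-2\eta)\sqrt{y_k}\le p_k\le\sqrt{y_k}.\tag{1}$$

**Lemma 6.2.** *The following hold in every phase $k$.*

*(a) Each minor $j$ has $\sqrt{x_j}\in(1\pm8\eta)z_j$. Moreover, $\sum_{j\text{ minor}}|C_j|/x_j\le66$, where the sum is over the phase.*

*(b) If $k<H$, then $w(R_{k+1})\ge4w(R_k)$.*

*Proof.* (a) A minor $j$ has $z_j>1/8$, so the scan error is at most $8\eta z_j$. The sum is then at most $64(1-8\eta)^{-2}\le66$.

(b) Let $j$ end the phase. If $x_j\le1/4$, then $w_{c_j}\ge4w(R_k)$ and we are done.

Otherwise $z_j^2\ge x_j/2$. Indeed, $\sqrt{x_j}\le(1+\eta)z_j$ if $z_j\ge1$, and $z_j\ge\sqrt{x_j}-\eta\ge(1-2\eta)\sqrt{x_j}$ if $z_j<1$. By (a), the same inequality holds for the minor indices. Summing over all indices $i$ of the phase,
$$\frac{w(R_{k+1})}{w(R_k)}\ge\sum_i\frac{|C_i|}{8x_i}\ge\sum_i\frac{|C_i|}{16z_i^2}\ge\frac{64}{16}=4.\qquad∎$$

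**Lemma 6.3.** *`BuildLadder` uses $O(nm)$ queries and time, and has load $O(m)$.*

*Proof.* By Lemma 6.2(a), the minor indices of phase $k$ cost $O(m|R_k|\sum_j1/x_j)=O(m|R_k|)$. At most three other scans use $R_k$, and each costs $O(m|R_k|)$. The reference sets are disjoint, so Steps 1 and 2 cost $O(nm)$. Step 3 also costs $O(nm)$.

Fix items $s$ and $u$. The item $s$ lies in at most one reference set, which is scanned against $u$ at most twice. Step 3 scans $\{s\}$ against $u$ at most once. Counting both orders, at most six scans query $\{s,u\}$. ∎

**Lemma 6.4.** *The sets $G_k$ with anchors $a_k$ form a $300\eta$-ladder.*

*Proof.* **Property 1.** For a minor $j$ in phase $k$,
$$\frac{\nu_{c_j}}{\nu_{a_k}}=\Big(\frac{p_k}{\sqrt{y_k}}\Big)^{-2}\Big(\frac{\sqrt{x_j}}{z_j}\Big)^{-2}.$$
For a non-center $s\in C_j$, with $z$ as in Step 3, we have $\nu_s/\nu_{c_j}=\big(z/\sqrt{w_s/w_{c_j}}\big)^{-2}$.

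The three bases lie in $1\pm2\eta$, $1\pm8\eta$ and $1\pm3\eta$, respectively. This follows from (1), Lemma 6.2(a), and $w_s/w_{c_j}\ge1/8$. Hence
$$\nu_s\in(1\pm30\eta)\,\nu_{a_k}\qquad\text{for all }s\in G_k.\tag{2}$$
Since $w_s\ge w_{a_k}/8$, it also follows that $\hat w_s\ge\hat w_{a_k}/10$.

**Property 2.** Let $k<H$ and $x=w(R_k)/w_{a_{k+1}}$. Lemma 5.2 gives
$$\sqrt x\le q_k\le\sqrt x+2\eta.\tag{3}$$
Separation gives $x\le y_k/4$, and Lemma 6.2(b) gives $x\le y_{k+1}/4$. Since $y_k,y_{k+1}\ge1$,
$$q_k\le0.502\min(\sqrt{y_k},\sqrt{y_{k+1}}).\tag{4}$$
Together with (1), this yields $\hat w_{a_k}/\hat w_{a_{k+1}}=q_k^2/p_k^2\le1/2$.

**Property 3.** Define $V_k=y_k\hat w_{a_k}=w(R_k)/\nu_{a_k}$. By (1) and (4),
$$\frac{V_k}{V_{k+1}}=\frac{y_k}{p_k^2}\cdot\frac{q_k^2}{y_{k+1}}\le\frac12.$$
The cluster of $a_k$ is contained in $R_k$, and a minor cluster has $w(C_j)\le8|C_j|\,w(R_k)/x_j$. So Lemma 6.2(a) gives $w(G_k)\le529\,w(R_k)$. By (2), $\hat w(G_k)\le600V_k$. Summing the geometric series,
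$$\hat w(G_{\le k})\le1200V_k.\tag{5}$$

Now
$$\frac{\nu_{a_k}}{\nu_{a_{k+1}}}=\frac{x}{q_k^2}\cdot\frac{p_k^2}{y_k},$$
and both factors are at most $1$ by (3) and (1). Using (1), (3) and (4),
$$0\le1-\frac{\nu_{a_k}}{\nu_{a_{k+1}}}\le\Big(1-\frac x{q_k^2}\Big)+\Big(1-\frac{p_k^2}{y_k}\Big)\le\frac{4\eta}{q_k}+\frac{4\eta}{\sqrt{y_k}}\le\frac{8\eta}{q_k}.$$
Finally, (1) and (5) give
$$\frac1{q_k^2}=\frac{\hat w_{a_{k+1}}}{p_k^2\,\hat w_{a_k}}\le\frac{1.01\,\hat w_{a_{k+1}}}{V_k}\le\frac{1212\,\hat w_{a_{k+1}}}{\hat w(G_{\le k})}.$$
Property 3 follows because $8\sqrt{1212}<300$. ∎

### 6.3 Learning the MNL from the Ladder

**Theorem 6.5.** *If $\hat w$ has a $\gamma$-ladder with $\gamma\le1/24$, then $d_\chi(M,\hat M)\le24\gamma$.*

*Proof.* Fix a slate $S$, and let $t$ be the largest index with $S\cap G_t\ne\varnothing$. Rescale $w$ so that $\nu_{a_t}=1$. This changes neither $M$ nor the ladder properties. Let $\|\cdot\|$ be the norm of $L^2(\hat M_S)$, and put $e_j=1-\nu_{a_j}/\nu_{a_{j+1}}\ge0$.

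For $j<t$ we have $\nu_{a_j}\le\nu_{a_{j+1}}\le1$, and so $\nu_{a_{j+1}}-\nu_{a_j}\le e_j$. For $s\in G_k$ with $k\le t$, Property 1 then gives
$$|\nu_s-1|\le\gamma+\sum_{j=k}^{t-1}e_j=\gamma+\sum_{j<t}e_j\,\mathbf 1[s\in G_{\le j}].$$
The indicator of $G_{\le j}$ has squared norm at most $\hat w(G_{\le j})/\hat w(S)$. Also, $\hat w(S)\ge\hat w_{a_t}/10$ by Property 1. The triangle inequality and Properties 3 and 2 give
$$\|\nu-1\|\le\gamma+\gamma\sum_{j<t}\sqrt{\frac{\hat w_{a_{j+1}}}{\hat w(S)}}\le\gamma+\gamma\sqrt{10}\sum_{i\ge0}2^{-i/2}\le12\gamma.$$

Let $\bar\nu=w(S)/\hat w(S)$, which is the mean of $\nu$ under $\hat M_S$. Then $\bar\nu\ge1-12\gamma\ge1/2$, and $M_S(s)/\hat M_S(s)=\nu_s/\bar\nu$. Therefore
$$\sqrt{\chi^2(M_S\|\hat M_S)}=\frac{\|\nu-\bar\nu\|}{\bar\nu}\le2\|\nu-1\|\le24\gamma.\qquad∎$$

*Proof of Theorem 4.3.* Run the clustering procedure and then `BuildLadder`, storing weights as logarithms. With probability at least $1-\delta/3-\delta/10$, the clustering is separated and all scans succeed. In that case Lemma 6.4 and Theorem 6.5 give $d_\chi\le7200\eta=\varepsilon$, and Lemmas 6.1 and 6.3 bound the resources.

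To make the resource bounds unconditional, abort whenever a scan would exceed load $36m$, the cost bound of Lemma 6.3 would be exceeded, or a weight would be zero or undefined. On aborting, output the uniform MNL. No abort occurs on the event above.

The other error measures follow from Lemma 3.1. ∎

## 7 The Algorithm with Few Rounds

We now prove Theorem 4.5. Let $b=\lceil\beta\rceil$. The algorithm maintains a separated clustering $C_1,\dots,C_T$ of some of the items. The remaining items lie in *buckets* $U_0,\dots,U_T$, where each $s\in U_j$ satisfies $4w_{c_j}\le w_s\le w_{c_{j+1}}/4$. Conditions that refer to missing centers are omitted. Initially $T=0$ and $U_0=[n]$.

**Splitting a bucket.** Given a bucket $U$ and non-empty pivot set $P\subseteq U$, the procedure `Split`$(U,P)$ does the following.

1. In one batch, run `Compare` on every pair in $U$ that contains a pivot.
2. Choose a maximal set of pivots no two of which are very close, and make them centers.
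3. Assign each other item of $U$ that is close to a new center to the cluster of one such center.
4. Place the remaining items into new buckets according to their comparisons with the new centers.

When the conclusions of Lemma 5.1 hold, the invariant is preserved. Every pivot is clustered and is within a factor 5 of a new center. Every unclustered item is more than a factor 6 from each new center. Hence, in the weight order of $U$, no pivot lies between two items of the same new bucket.

**Rounds $1$ to $r-1$.** In each round, split every non-empty bucket $U$ using $b\ell$ pivots drawn uniformly with replacement. This costs $O(nb\ell^2)$ queries per round.

A fixed run of $\lceil|U|/b\rceil$ consecutive items of $U$ contains no pivot with probability at most $e^{-\ell}$. If every such run contains a pivot, all new buckets have fewer than $|U|/b$ items.

Each split clusters its pivots. So there are at most $n$ splits, and each pair is compared at most once. This remains true when the final splits below are included. Except with probability $2n^2e^{-\ell}\le\delta/50$, all comparisons are therefore accurate and all runs are hit. After round $r-1$, each bucket then has size at most
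$$B=n/b^{r-1}\le\varepsilon^2\beta.$$
We abort if some bucket is larger.

**Round $r$.** Consider the following adaptive continuation. Apply `Split`$(U,U)$ to each non-empty bucket, which completes a separated clustering. Then run `BuildLadder` with the abort rules of Section 6.3. This continuation has load at most some $L=O(m)$, and its scans fail with probability at most $\delta/10$. We simulate it using one batch of queries.

List the parts existing after round $r-1$ as $U_0,C_1,U_1,\dots,C_T,U_T$. Call an item *eligible* if at that time it is a center or lies in a bucket. Every query of the continuation contains an eligible item. Call two items *nearby* if their parts are at most $2\Lambda$ positions apart, for an integer $\Lambda$ chosen below.

In round $r$, query $L$ times each nearby pair that contains an eligible item. Each item has $O(\Lambda(B+1))$ nearby eligible items, so this takes $O(n\Lambda(B+1)m)$ queries. Run the continuation on these samples. If it asks for a pair that is not nearby, answer with the item from the later part.

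Number the parts so that $C_j$ has position $2j$. An item at position $i$ has weight between $w_{c_{\lfloor i/2\rfloor}}/8$ and $8w_{c_{\lceil i/2\rceil}}$, whenever these centers exist. So a pair that is not nearby has weight ratio at least $4^\Lambda/64$. The true oracle would disagree with our answer with probability at most $64\cdot4^{-\Lambda}$.

Only `BuildLadder` can ask for such pairs, and it makes $O(nm)$ queries. For a suitable $\Lambda=O(\log\frac n{\varepsilon\delta})$, the simulation and the true continuation can thus be coupled to agree except with probability $\delta/2$.

The total failure probability is below $\delta$. The number of queries is
$$O\big(rnb\ell^2+n\Lambda(B+1)m\big)=O\big((rn\beta+n/\varepsilon^2)\log^2\tfrac n{\varepsilon\delta}\big).\qquad∎$$

## 8 Lower Bounds

As in [CGK+26], we use limits of MNLs. Give each item $s$ an integer *level* and a *base weight* $g_s>0$. The *layered oracle* answers $S$ by choosing among the items of highest level in $S$, in proportion to their base weights.

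This oracle is the limit, as $\Gamma\to\infty$, of the MNLs with weights $g_s\Gamma^{\mathrm{level}(s)}$. For an algorithm with a bounded number of queries, the distribution of the transcript converges in total variation. The choice distribution of a pair within one level does not depend on $\Gamma$. Hence an $(\varepsilon,\delta)$-learner run on a layered oracle meets its guarantee on all same-level pairs with probability at least $1-\delta$.

Below, $Q$ is the learner's query bound.

### 8.1 Lower Bounds for Non-Adaptive Algorithms

*Proof of Theorem 4.7.* We use the matching instance of [CGK+26, §9.3] and analyze it directly. Divide a uniformly random ordering of the items into consecutive pairs $P_1,P_2,\dots$, and give $P_i$ level $i$. If one item is left over, it gets a new highest level.

Let $k=\lfloor n/4\rfloor$. For $i\le k$, the first item of $P_i$ beats the second with probability $\theta_i$. The $\theta_i$ are independent and uniform on $\{p,p'\}$. All other pairs are fair. We choose $p$ and $p'$ as follows.

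- For $d_\infty$, take $p=1/2$ and $p'=1/2+3\varepsilon$.
- For $d_{\rm mul}$, take $p=2\varepsilon$ and $p'=2\varepsilon(1+3\varepsilon)$. Both exceed $\varepsilon$, so the first item of $P_i$ cannot be exceptional in that slate. The intervals $(1\pm\varepsilon)p$ and $(1\pm\varepsilon)p'$ are disjoint.

In both cases, a correct output together with the ordering determines every $\theta_i$. The KL divergence $D$ between the two coins is at most $(p-p')^2/(p'(1-p'))$. This is $O(\varepsilon^2)$ in the first case and $O(\varepsilon^3)$ in the second.

Say that $S$ *tests* $P_i$ if $P_i\subseteq S\subseteq P_1\cup\dots\cup P_i$. No other query depends on $\theta_i$. For $i\le k$, a fixed slate of size $\sigma\ge2$ tests $P_i$ with probability
$$\frac{\binom{2i-2}{\sigma-2}}{\binom n\sigma}=\frac{\sigma(\sigma-1)}{n(n-1)}\cdot\frac{\binom{2i-2}{\sigma-2}}{\binom{n-2}{\sigma-2}}\le\frac{\sigma(\sigma-1)2^{2-\sigma}}{n(n-1)}\le\frac6{n^2}.$$
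By Markov's inequality, with probability at least $1/2$ the first $k$ pairs receive at most $12kQ/n^2$ tests in total. In that case at least $k/2$ of them receive at most $t=24Q/n^2$ tests each.

Fix an ordering and a choice of the learner's randomness for which this happens. The coins and their samples are independent across pairs. The best probability of identifying all the $\theta_i$ is therefore the product of the best individual probabilities. By the inequalities of Section 3, it is at most $(1-\frac14e^{-tD})^{k/2}$. Thus
$$\delta\ge\tfrac12\Big(1-\exp\big(-\tfrac k8e^{-tD}\big)\Big).$$
Since $\delta\le1/4$, this forces $\frac k8e^{-tD}\le4\delta$. So $tD\ge\ln(k/(32\delta))$, and $Q=\Omega(n^2\log(n/\delta)/D)$. ∎

### 8.2 Lower Bounds for Algorithms with Few Rounds

We now prove Theorem 4.8. Let $h=100r$. Theorem 4.6 gives $Q=\Omega(n/\varepsilon^2)$. If $\varepsilon^2\beta<10h$, this already implies $Q=\Omega(n\beta/r)$. So assume $\varepsilon^2\beta\ge10h$, and put
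$$K_1=\dots=K_{r-1}=h\Big\lfloor\frac\beta{10h}\Big\rfloor\ge\frac\beta{20},\qquad K_r=h\Big\lfloor\frac{\varepsilon^2\beta}{10h}\Big\rfloor\ge\frac{\varepsilon^2\beta}{20}.$$
Then $\prod_iK_i\le n/10$.

Independently, give each item a uniform label in $[K_1]\times\dots\times[K_r]$ and a uniform base weight in $\{1,1+10\varepsilon\}$. Levels follow the lexicographic order of the labels. A query *contests* $v$ if $v$ is one of at least two items of highest level in it. Let $t=\lfloor1/(200\varepsilon^2)\rfloor$.

**Lemma 8.1.** *A uniformly random item is contested more than $t$ times with probability at most $0.01+4020\,Qh/(n\beta)$.*

*Proof.* Fix the learner's randomness. We expose the labels gradually, and mark some items as dead. Initially all items are live. Before round $i$ we have exposed:

- all base weights and all earlier answers;
- the first $i-1$ digits of every label;
- the full labels of the dead items.

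We maintain that, given this information, the unexposed digits are independent and uniform. The exposed information determines the queries of round $i$.

Now expose digit $i$ of every label. Call a live item *high* if this digit exceeds $(1-1/h)K_i$. For a query $S$, let $S_i$ be the set of its items with the largest length-$i$ prefix, and let $S_0=S$. A *collision* is a query $S$ of this round together with a live, non-high item $v\in S_i$, where $|S_i|\ge2$.

All high items die. If $i<r$, the items involved in collisions also die. We then expose the full labels of the newly dead items. For $i<r$, each query has either $|S_i|=1$ or only dead items in $S_i$. The distribution of its answer thus depends only on exposed information, and the invariant is preserved.

Fix a query $S$ of round $i$, and let $\sigma$ be the number of live items in $S_{i-1}$. For one of them, $v$, to collide, two things must happen. The other $\sigma-1$ must not be high. Also, digit $i$ of $v$ must equal the largest digit $i$ in $S_{i-1}\setminus\{v\}$. The expected number of collisions in $S$ is therefore at most
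$$\frac{\sigma(1-1/h)^{\sigma-1}}{K_i}\le\frac1{K_i}\sum_{j\ge0}(1-1/h)^j=\frac h{K_i}.$$

It follows that at most $rn/h+20Qh/\beta$ items die in expectation. An item that never dies can be contested only in round $r$, and each of its contests is a collision. The expected number of such items with more than $t$ contests is at most
$$\frac{Qh}{K_r(t+1)}\le\frac{4000\,Qh}\beta.$$
Adding these bounds and dividing by $n$ proves the lemma. ∎

*Proof of Theorem 4.8.* Choose $v$ uniformly. Consider a guesser who knows $v$, all labels, and all base weights except $g_v$, and who runs the learner in order to find $g_v$.

Some other item $u$ has the same label as $v$, except with probability $e^{-10(n-1)/n}<0.01$. The two possible values of $g_v$ give winning probabilities in $\{u,v\}$ that differ by $10\varepsilon/(4+20\varepsilon)>2\varepsilon$. So the learner's output reveals $g_v$ with probability at least $0.99-\delta$.

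Now let the guesser process the queries one at a time, and stop just before a $(t+1)$-st contest of $v$. By Lemma 8.1, it still succeeds with probability at least
$$0.98-\delta-\frac{4020\,Qh}{n\beta}.$$

Only contests of $v$ depend on $g_v$. In a contest, changing $g_v$ changes each answer probability by a factor of at most $1+10\varepsilon$. Each contest thus contributes at most $100\varepsilon^2$ to the KL divergence. By the chain rule, the two stopped transcripts have divergence at most $100\varepsilon^2t\le1/2$.

Their total variation distance is then at most $1/2$, so the guesser succeeds with probability at most $3/4$. Comparing the two bounds gives $Q=\Omega(n\beta/h)=\Omega(n\beta/r)$. ∎

## 9 Conclusions and Open Problems

The adaptive complexity, the non-adaptive complexity and the load of MNL learning are now known up to constant factors, for all four error measures. A single algorithm attains all of these bounds.

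For $r\ge2$ rounds, our bounds match only up to logarithmic factors, and Theorem 4.8 does not capture the stronger dependence on $\varepsilon$ needed for $d_{\rm mul}$. We also do not know how few rounds suffice for exactly $O(n\log(n/\delta)/\varepsilon^2)$ queries.

## Appendix A: Missing Proof for Section 3

*Proof of Lemma 3.1.* The first claim follows from $\mathrm{KL}\le\chi^2$ and from $\|P-Q\|_1\le\sqrt{\chi^2(P\|Q)}$, which is the Cauchy–Schwarz inequality.

For the second, fix $S$, and write $p=M_S(s)$ and $\hat p=\hat M_S(s)$. If $|p-\hat p|>\varepsilon p$, then $|p-\hat p|\ge\frac\varepsilon2\max(p,\hat p)$. Hence
$$\frac{(p-\hat p)^2}{\hat p}\ge\frac{\varepsilon^2}4\max(p,\hat p).$$
Summing over such items, their mass under either distribution is at most $4\chi^2(M_S\|\hat M_S)/\varepsilon^2\le\varepsilon$. ∎

## Appendix B: Missing Proof for Section 5

We use Bernstein's inequality in the form of [BLM13, Theorem 2.10]. Let $Y_i$ be independent, with $\sum_i\mathbb EY_i^2\le v$ and $\sum_i\mathbb E(Y_i)_+^k\le\frac{k!}2vc^{k-2}$ for all integers $k\ge3$. Then
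$$\Pr\Big[\sum_i(Y_i-\mathbb EY_i)\ge\sqrt{2v\ell}+c\ell\Big]\le e^{-\ell}.$$
Apply this to $\pm Y_i$ with $v=18\mu$ and $c=9$. We obtain the following.

(∗) If $Y_i\ge0$ and $\sum_i\mathbb EY_i^k\le k!\,\mu\,9^{k-1}$ for all $k\ge1$, then $\sum_iY_i$ is within $6\sqrt{\mu\ell}+9\ell$ of its mean. Each side fails with probability at most $e^{-\ell}$.

*Proof of Lemma 5.2.* Suppose a trial draws $s\ne u$, and let $\rho=w_s/w_u\le8$. Its value $Y$ is geometric on $\{0,1,\dots\}$ with mean $\rho$. The negative binomial series gives
$$\mathbb EY^k\le\mathbb E[Y(Y+1)\cdots(Y+k-1)]=k!\,\rho(1+\rho)^{k-1}\le k!\,\rho\,9^{k-1},$$
$$\mathbb E(Y+1)^k\le\mathbb E[(Y+1)\cdots(Y+k)]=k!\,(1+\rho)^k\le k!\,9^k.$$
The bound $\mathbb EY^k\le k!\,\rho\,9^{k-1}$ also holds when $s=u$, with $Y=\rho=1$.

**Accuracy.** Apply (∗) to the first $N_t$ trials, with $\mu=\mathbb EX_t=N_tx/|R|$. The upper tail gives $\sqrt{X_t}\le\sqrt\mu+3\sqrt\ell$.

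We also have $\sqrt\mu-\sqrt{X_t}\le9\sqrt\ell$. This is trivial if $\mu\le9\ell$. Otherwise it follows by dividing the lower-tail bound by $\sqrt\mu$. Hence
$$|\zeta_t-\sqrt x|\le9\sqrt{\ell|R|/N_t}\le\eta\sqrt t.$$
Both accuracy claims follow, since `QuickScan` stops only when $\sqrt t\le\max(1,\zeta_t)$.

**Cost.** The first $N_t$ trials make at most $N_t+X_t$ queries. This is $O(N_t)=O(m|R|/t)$, because $\mu\le8N_t$ and $\ell\le N_t$.

Suppose `QuickScan` stops at $t$. If $t$ is the first value tried, then $t>|R|/2\ge x/16$. Otherwise $\zeta_{2t}<\sqrt{2t}$, so $x\le2(1+\eta)^2t$. In both cases $t\ge\max(1,x/16)$, which gives the stated cost.

**Load.** Fix $s\in R\setminus\{u\}$. A trial makes $Y+1$ queries to $\{s,u\}$ if it draws $s$, and none otherwise. Over all $m|R|$ trials, these counts satisfy the hypothesis of (∗) with $\mu=9m$. Their sum is therefore at most $(3\sqrt m+3\sqrt\ell)^2\le36m$.

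There are at most $|R|$ values of $t$ and at most $|R|$ choices of $s$. The total failure probability is at most $3|R|e^{-\ell}\le3ne^{-\ell}$. ∎
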